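# The quasi-Wigner solution of the gap equation beyond the chiral limit: instability, global continuation and critical mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rainbow gap equation analytically at zero chemical potential, with all dressing functions coupled. For any positive, smooth, ultraviolet-damped gluon model, any temperature and any current quark mass $m>0$, exactly one solution has a nonnegative scalar part $B$. In every other solution, $B$ changes sign and the pseudoscalar channel is unstable. A degree argument shows that the set of solutions through a Wigner solution cannot terminate where continuation in $m$ breaks down. When Euclidean poles are excluded, one continuum joins a Wigner solution to both Nambu solutions. We exclude such poles for the Gaussian Landau-gauge model with its usual parameters at $T\ge115$ MeV, and for a Gaussian Feynman-like model at all temperatures and couplings. We also bound differences of Cornwall-Jackiw-Tomboulis (CJT) actions. Near the chiral transition we prove that the quasi-Wigner solution ends in a fold at $m_c\simeq C(\lambda-1)^{3/2}$, where $\lambda$ is the leading eigenvalue of the scalar kernel and $C$ is explicit.

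PACS numbers: 11.30.Rd, 25.75.Nq, 12.38.Mh, 12.39.-x

## I. Introduction

Dynamical chiral symmetry breaking (DCSB) accounts for most of the constituent mass of the light quarks. In the Dyson-Schwinger approach it appears as a Nambu solution of the quark gap equation. In the chiral limit this solution competes with a symmetric Wigner solution.

The fate of the Wigner solution at $m>0$ has been discussed since Ref. [1]. Chang *et al.* [2] found numerically that it merges with the negative Nambu solution at a critical mass; see also Ref. [3]. Wang *et al.* [4] charted the solutions of four models by homotopy continuation and observed that only the positive Nambu solution is stable. Xu, Cui, Sun and Zong [5] integrated the mass derivative of the gap equation, starting from the chiral limit. In a Gaussian model, their "quasi-Wigner" solution has a larger CJT action than the Nambu solution and ends at $m=43.1$ MeV for $T=0$. At $m=5$ MeV it is absent for $122<T<137$ MeV.

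These findings concern particular kernels and rest on numerical solutions. The closest rigorous work is that of A. Roberts [6], who proves the existence of positive Nambu solutions at $T=0$ for kernels with a perturbative tail. For the coupled equations he needs a lower barrier for $A(p^2)$, checked numerically at selected couplings, which also yields a Wigner solution at $m=0$. Uniqueness and the massive Wigner branch are not treated there.

Here we prove the following for ultraviolet-damped interactions.

1. The Nambu solution is unique, and all other solutions at $m>0$ are unstable (Theorems 1 and 2).
2. The solution set continues beyond the end point of the algorithm of Ref. [5]. In the absence of poles it connects the Wigner and Nambu solutions (Theorem 3 and Corollaries 1 and 2).
3. The Nambu solution has the lower CJT action under explicit conditions (Theorem 4).
4. Near the chiral transition the solutions can be counted exactly and the critical mass computed (Theorem 5).

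Theorem 1 adapts an idea from random matrix theory. Uniqueness under a positivity constraint is known for the matrix Dyson equation [7]. The hyperbolic contraction and the Perron-Frobenius stability analysis are modelled on the treatment of the quadratic vector equation in Ref. [8]. Those works concern the positive solution, whereas the quasi-Wigner solution lies outside the positive cone.

Section II treats a general interaction. Section III applies the results at zero and finite temperature, and Sec. IV summarizes them and states their limits.

## II. Gap equation and the continuation algorithm

### A. Zero and finite temperature

We use a Euclidean metric. The symbol $\int$ means $\int d^4q/(2\pi)^4$ at $T=0$. At $T>0$ it means $T\sum_n\int d^3q/(2\pi)^3$, with $q_4=\omega_n=(2n+1)\pi T$. The rainbow gap equation is

$$
S^{-1}(p)=i\gamma\cdot p+m+\frac43\int\mathcal D_{\mu\nu}(p-q)\gamma_\mu S(q)\gamma_\nu ,\qquad
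\mathcal D_{\mu\nu}=\mathcal G(k^2)\Big[\delta_{\mu\nu}-(1-\xi)\frac{k_\mu k_\nu}{k^2}\Big].\tag{1}
$$

We assume that $\xi\ge0$, that $\mathcal G>0$ for $k\ne0$, and that $\mathcal D_{\mu\nu}$ is a Schwartz function. Two examples will be used:

$$
\text{(L)}\quad \xi=0,\ \ \mathcal G=\frac{4\pi^2D}{\sigma^6}k^2e^{-k^2/\sigma^2};\qquad\qquad
\text{(F)}\quad \xi=1,\ \ \mathcal G=G_0e^{-k^2/\sigma^2}.\tag{2}
$$

Model L is that of Ref. [5], where $\sigma=0.4$ GeV and $D\sigma=(0.72\ \mathrm{GeV})^3$.

Write $S^{-1}=i\gamma\cdot V+B$, with $V$ and $B$ real. At $T=0$, $V=pA(p^2)$ and $B=B(p^2)$. At $T>0$, $V=(\vec pA,\omega_nC)$, where $A,B,C$ depend on $\vec p^{\,2}$ and $\omega_n^2$; the fourth Dirac structure is consistently set to zero. We call such functions covariant. Define five-component vectors $z,h,w$ and scalars $u,\rho$ by

$$
z=(V,B),\qquad h=(p,m),\qquad u=|z|^2,\qquad \rho=1/u,\qquad w=\rho z .
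$$

The Dirac algebra turns Eq. (1) into

$$
z=h+Kw,\qquad K=\mathrm{diag}(K_v,K_s),\qquad K_s=\tfrac43\mathrm{tr}\,\mathcal D,\qquad K_v=\tfrac43(\mathrm{tr}\,\mathcal D-2\mathcal D),\tag{3}
$$

where $K$ acts by convolution. We put $K_0=\int K_s$.

The matrix $K_v(k)/K_s(k)$ has eigenvalue $(3-\xi)/(3+\xi)$ along $k$ and $(1+\xi)/(3+\xi)$ across it. Hence the scalar kernel dominates the whole kernel:

$$
|Kf|\le K_s|f|\quad\text{pointwise}.\tag{4}
$$

We shall also use the inversion identity

$$
|w-w'|=\frac{|z-z'|}{|z|\,|z'|}.\tag{5}
$$

Fix a unit of mass and let $r=\min(|p|,1)$. The self-energy $y=z-h=(y_v,y_s)$ is taken in the Banach space $E$ of covariant functions that have continuous dressing functions and vanish at infinity. The norm is $\|y\|=\sup(|y_v|/r+|y_s|)$. We call $z$ *regular* if

$$
\nu(z)=\inf\big(|V|^2/r^2+B^2\big)^{1/2}>0 .
$$

This excludes Euclidean singularities of $S$, apart from a massless pole at $p=0$. All solutions below are regular. A *Wigner solution* has $m=0$ and $B\equiv0$. The reflection $P:(m,V,B)\mapsto(-m,V,-B)$ maps solutions to solutions.

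Three basic facts will be needed.

**(i) Compactness.** If $\nu\ge\nu_0$, then $|w|\le1/(\nu_0r)$. Since $r^{-3}$ is locally integrable and $K$ is a Schwartz function, the map $(m,y)\mapsto Kw$ is $C^1$ on the regular set. It is analytic where $\inf|z|>0$. By the Arzelà-Ascoli theorem it is compact on bounded sets with $\nu\ge\nu_0$. Every solution with $\nu\ge\nu_0$ obeys $\|y\|\le m_*(\nu_0)$, a constant independent of $m$.

The Jacobian is

$$
J=1-K\rho R,\qquad R=1-2\hat z\hat z^{\mathsf T},\qquad \hat z=z/|z| .
$$

It is Fredholm of index zero, and we call a solution *nondegenerate* if $J$ is invertible. Rescaling $p$ and $z$ by $T$ fixes the Matsubara frequencies. The equation then depends smoothly on $T>0$, and analytically in models L and F.

**(ii) Decay.** Suppose $f$ is bounded and $|f|\le K_s(\tilde\rho|f|)$, where $\tilde\rho$ is locally integrable and $O(p^{-2})$ at infinity. Each iteration of the inequality gains a factor $p^{-2}$, so $f$ decays faster than any power. By Eqs. (4) and (5), this applies to the difference of two solutions with the same $m$.

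**(iii) The leading eigenvalue.** The operators $F_{s,v}=\rho^{1/2}K_{s,v}\rho^{1/2}$ are compact and self-adjoint on $L^2$, and depend continuously on $z$. The kernel of $F_s$ is positive almost everywhere. By the Perron-Frobenius theorem [9], $\lambda=\|F_s\|$ is a simple eigenvalue, $-\lambda$ is not an eigenvalue, and

$$
K_s(\rho\phi)=\lambda\phi,\qquad \phi>0.\tag{6}
$$

The function $\phi$ is bounded and decays rapidly. Moreover,

$$
\|F_v\|<\lambda.\tag{7}
$$

To see this, note that Eq. (4) gives $|\langle f,F_vf\rangle|\le\langle|f|,F_s|f|\rangle\le\lambda\|f\|^2$. Equality throughout would require $|f|\propto\rho^{1/2}\phi$, $\xi=0$, and $f(q)\parallel p-q$ for almost all $p,q$, which is impossible.

A perturbation $i\gamma_5\Pi$ of $S^{-1}$ is mapped by the linearized gap equation to $i\gamma_5K_s(\rho\Pi)$. Thus $\lambda$ is a pseudoscalar Bethe-Salpeter eigenvalue at zero total momentum, and $\lambda>1$ signals an instability in that channel.

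### B. The Nambu solution and the instability of all others

**Theorem 1.** *For $m>0$ and $T\ge0$, Eq. (3) has exactly one solution with $B\ge0$. Iteration from $z=h$ converges to it with error $O(\theta^n)$, where $\theta=K_0/(K_0+m^2)$. This solution is nondegenerate, has fixed-point index $+1$ and is analytic in $m$. In models L and F it is also analytic in $T>0$.*

*Proof.* The set $\{B\ge m,\ |z-h|\le K_0/m\}$ is invariant under $z\mapsto z_+=h+Kw$. It contains every solution with $B\ge0$. On this set the quantity

$$
d(z,z')=\sup\frac{|z-z'|}{\sqrt{BB'}}
$$

is comparable to the uniform distance. Equation (5) gives $|w-w'|\le d\sqrt{\rho B\,\rho'B'}$. By Eq. (4) and the Cauchy-Schwarz inequality,

$$
|z_+-z_+'|\le d\sqrt{(B_+-m)(B_+'-m)}\le\theta\, d\sqrt{B_+B_+'} .
$$

The map therefore contracts $d$ by the factor $\theta$, which proves existence, uniqueness and convergence.

At the solution, $|f|\le B$ implies $|K\rho Rf|\le K_s(\rho B)=B-m\le\theta B$. All eigenvalues of $K\rho R$ thus have modulus at most $\theta$. This gives nondegeneracy and the index, and the implicit function theorem gives analyticity. ∎

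We call this family the Nambu branch $\mathcal N$. The contraction uses only Eq. (4) and $K_0<\infty$. It therefore also applies to interactions with a perturbative tail, once the tail is cut off so as to be integrable.

**Theorem 2.** *(a) For $m>0$, the Nambu solution has $\lambda<1$. Every other solution has $\lambda>1$, and its $B$ changes sign.*

*(b) At $m=0$ there is at most one solution $z_0$ with $B\ge0$ and $B\not\equiv0$. If it exists, it has $B>0$ and $\lambda=1$, is nondegenerate, and is the limit of $\mathcal N$ as $m\to0$.*

*Proof.* Multiply $B=m+K_s(\rho B)$ by $\rho\phi$ and integrate:

$$
(1-\lambda)\int\rho\phi B=m\int\rho\phi.\tag{8}
$$

For $m>0$ this shows that $\lambda\ne1$, and that $B\ge0$ implies $\lambda<1$. Conversely, for $m\ge0$ the negative part of $B$ satisfies

$$
B_-\le K_s(\rho B_-).\tag{9}
$$

Hence $(1-\lambda)\int\rho\phi B_-\le0$, and $\lambda<1$ forces $B_-=0$. Since $B\to m$ at infinity, part (a) follows.

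In part (b), the equation itself gives $B>0$, and Eq. (8) gives $\lambda=1$. Let $J\delta z=0$ and put $f=\rho^{1/2}\delta z$. Then $f\in L^2$ and $f=FRf$, where $F=\mathrm{diag}(F_v,F_s)$. The reflection $R$ preserves norms, so by (iii) $Rf$ is a multiple of $(0,\rho^{1/2}\phi)$. It follows that $f=Rf$, that is, $\hat z\cdot f=0$. Because $B>0$, this forces $f=0$.

Thus $z_0$ continues to small $m$. Positivity survives for $m\ge0$: nearby solutions have $B>0$ on a fixed ball outside which $K_0\rho\le\frac12$, and Eq. (9) then gives $B_-=0$. The continuation is therefore $\mathcal N$, and $z_0$ is unique. ∎

We say that chiral symmetry is *broken* when $z_0$ exists. Its reflection $Pz_0$ is the negative Nambu solution.

### C. Continuation in the current quark mass

The algorithm of Ref. [5] integrates

$$
J\,\frac{\partial z}{\partial m}=(0,1)\tag{10}
$$

from a nondegenerate Wigner solution $z_W$. We say that a set of solutions *reaches a pole* if $\inf\nu=0$ on it. Components below are connected components of the set of all regular solutions $(m,y)$.

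**Theorem 3.** *(a) Let $[0,m_W)$ be the maximal interval on which Eq. (10) continues $z_W$ through nondegenerate solutions. If $\lambda(z_W)<1$, the branch is $\mathcal N$. If $\lambda(z_W)>1$, then $\lambda>1$ along the whole branch. In that case, unless the branch reaches a pole, $m_W$ is finite and the branch accumulates at a degenerate solution.*

*(b) The component of $z_W$ reaches a pole, or contains a second Wigner solution, or contains $\mathcal N$.*

*(c) Suppose that the component $\mathcal C$ of $\mathcal N$ does not reach a pole. Then it contains a Wigner solution. If chiral symmetry is broken, the set*

$$
\mathcal C_0=\mathcal C\setminus(\mathcal N\cup P\mathcal N)
$$

*is compact and connected, and contains this Wigner solution together with $z_0$ and $Pz_0$. Its masses fill an interval $[-m_c,m_c]$ with $0<m_c<\infty$. Its solutions at $m_c$ are degenerate. For each $0<m<m_c$ it contains either a degenerate solution or an even number, at least two, of solutions.*

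*Proof.* (a) Nondegeneracy gives $\lambda(z_W)\ne1$, and by Theorem 2, $\lambda$ cannot cross 1 at $m>0$. If $\lambda<1$, the branch is $\mathcal N$. If $\lambda>1$ and $\nu\ge\nu_0$, the sign change of $B$ requires $m\le m_*(\nu_0)$. By compactness the branch has limit points as $m\to m_W$. A nondegenerate limit point would allow further continuation.

(b), (c) Let $Z$ be a component on which $\nu\ge\nu_0$, and fix $\bar m>m_*(\nu_0/2)$. The part of $Z\cup PZ$ with $|m|\le\bar m$ is compact. By the standard separation lemma for compact sets [10], it has arbitrarily small $P$-invariant neighbourhoods $U$ in $[-\bar m,\bar m]\times E$ with no solution on their boundary. We take $\nu>\nu_0/2$ on $U$.

The Leray-Schauder degree of $y-Kw$ on the slice $U_m$ is independent of $m$ [10]. At $m=\bar m$, the only possible solution is the Nambu one. By Theorem 1, for small $U$ the degree is 1 if $Z\cup PZ$ contains $\mathcal N$, and 0 otherwise.

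At $m=0$ the map commutes with $P$. Any invariant open set whose closure avoids the subspace $B\equiv0$ contributes an even degree. Indeed, $P$ acts freely there, so the map has an equivariant finite-dimensional approximation with nondegenerate zeros, and these occur in pairs.

If all three alternatives in (b) failed, the degree would be 0 at $\bar m$. At $m=0$ it would be odd, because $z_W$ contributes $\pm1$. This proves (b). For $Z=\mathcal C$ the degree is 1, so $\mathcal C\cup P\mathcal C$ contains a Wigner solution. That solution is fixed by $P$, so $\mathcal C=P\mathcal C$.

In the broken phase, $\mathcal N$ and $P\mathcal N$ are relatively open in $\mathcal C$. They are attached to the rest only at $z_0$ and $Pz_0$, respectively. Removing them therefore leaves a closed connected set, on which $|m|\le m_*(\nu_0)$. This set is compact by (i).

The nondegenerate solution $Pz_0$ continues within $\mathcal C_0$ to $m>0$, so $m_c>0$. A nondegenerate solution at $m_c$ would continue to larger $m$, which is impossible. Finally, if all solutions in $\mathcal C$ at some $m>0$ are nondegenerate, their number is odd because the degree is 1. Exactly one of them belongs to $\mathcal N$. ∎

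The following criterion excludes poles. Let $\Omega\subset E$ be defined by a pointwise lower bound on $\mathrm{sgn}(p_4)V_4$ that ensures $\nu\ge\nu_0$, and let $0\in\Omega$. Suppose that, for every $m$, the map $y\mapsto Kw$ sends $\Omega$ into its interior. Then $\mathcal N\subset\Omega$ by Theorem 1. The solutions in $\Omega$ form an open and closed subset of all solutions, so $\mathcal C\subset\Omega$. We call such a set $\Omega$ a *barrier*.

### D. CJT effective action

At a solution, the CJT action is [11, 12]

$$
\Gamma=\mathrm{Tr\,Ln}(S_0^{-1}S)+\tfrac12\mathrm{Tr}(1-S_0^{-1}S).
$$

Let $z$ be the Nambu solution, or $z_0$ if $m=0$. Let $z'$ be another solution with the same $m$. Put $\delta z=z'-z$, $\delta w=w'-w$ and $x=\frac12\ln(u/u')$. Per unit volume,

$$
\Gamma'-\Gamma=4N_cN_f\int\Big(x-\tfrac12h\cdot\delta w\Big),\tag{11}
$$

and the integral converges by (ii).

**Theorem 4.** *(a) Let $m>0$, and suppose that $K\ge-\min(u,u')$ as a quadratic form on covariant functions. Then*

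$$
\Gamma'-\Gamma\ge4N_cN_f\int\big(|x|-\tanh|x|\big)>0.\tag{12}
$$

*(b) Let $m=0$, and let $z'$ be a Wigner solution with $\|F_v\|<1$ on covariant functions. Then $\Gamma'>\Gamma$.*

*Proof.* (a) Using $h=z-Kw$, $K\delta w=\delta z$ and the symmetry of $K$, we find

$$
\int h\cdot\delta w=\int(z\cdot\delta w-w\cdot\delta z)=\int(u-u')\,w\cdot w'.\tag{13}
$$

Let $\ell=\min(u,u')$. Since $\lambda<1$, we have $0\le K+\ell\le u+\ell$. It follows that $(K+\ell)(u+\ell)^{-1}(K+\ell)\le K+\ell$. Taking the expectation value in $\delta w$ gives

$$
\int\frac{(\delta z+\ell\,\delta w)\cdot(u\,\delta w-\delta z)}{u+\ell}\ge0 .
$$

Here

$$
u\,\delta w-\delta z=(u-u')w',\qquad (\delta z+\ell\,\delta w)\cdot w'=1+\ell/u'-(u+\ell)\,w\cdot w' .
$$

Together with Eq. (13), this yields

$$
\int h\cdot\delta w\le\int\frac{(u-u')(u'+\ell)}{u'(u+\ell)} .
$$

The last integrand equals $2\tanh x$ for $x\ge0$ and $\sinh2x$ for $x\le0$. Since $\frac12\sinh2|x|-|x|\ge|x|-\tanh|x|$, the first inequality in Eq. (12) follows. If $x\equiv0$, then $\delta z=K\rho\,\delta z$, and $\lambda<1$ gives $\delta z=0$. This proves strictness.

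(b) For $0\le t\le1$, put $u_t=u'e^{2tx}$ and $F_t=u_t^{-1/2}K_vu_t^{-1/2}$. On covariant functions, $\|F_t\|<1$ at both end points, by hypothesis and by Eq. (7). The three-lines theorem, applied to complex $t$, extends this bound to the whole interval.

Regard $w'$ as a four-vector and define

$$
a_t=w'+(u_t-K_v)^{-1}\big[(u'-u_t)w'\big],\qquad
\psi(t)=\int\big[2tx+p\cdot(a_t-w')\big].
$$

The difference $a_t-w'$ decays rapidly, and $(u_t-K_v)a_t=p$. In particular, $a_1$ is the vector part of $w$, so $\Gamma'-\Gamma=2N_cN_f\,\psi(1)$. Differentiation gives

$$
\psi'=\int2x\,(1-u_t|a_t|^2),\qquad
\psi''=\Big\langle f_t,\frac{1+F_t}{1-F_t}f_t\Big\rangle,\qquad f_t=2x\,u_t^{1/2}a_t .
$$

Thus $\psi(0)=\psi'(0)=0$ and $\psi''\ge0$. Moreover, $\psi''(0)>0$ unless $x\equiv0$. In that case Eq. (7) would give $V=V'$ and hence $B=0$, a contradiction. Therefore $\psi(1)>0$. ∎

## III. Wigner solution and the chiral transition

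### A. Zero temperature

In model F, poles can be excluded at every coupling. The argument also covers $T>0$.

**Corollary 1.** *In model F, for all $G_0>0$ and $T\ge0$, Theorem 3(c) applies. For $m>0$, the Nambu solution has strictly lower CJT action than every other solution. At each fixed $T$, chiral symmetry is broken for all sufficiently large $G_0$. At $T=0$ there is exactly one Wigner solution with $A>0$, and it lies in $\mathcal C$.*

*Proof.* Here $K_v=K_s/2$ is a scalar Gaussian. Hence $K\ge0$, and Theorem 4(a) applies.

Let $\bar q$ be $q$ with $q_4$ reversed. For $p_4>0$,

$$
(Kw)_4(p)=\int_{q_4>0}\big[K_v(p-q)-K_v(p-\bar q)\big]w_4(q),\tag{14}
$$

and the bracket is nonnegative. The set where $\mathrm{sgn}(p_4)V_4\ge|p_4|/2$ is therefore mapped into the set where $\mathrm{sgn}(p_4)V_4\ge|p_4|$. It is a barrier.

At $T=0$, Eq. (14) shows that a Wigner solution obeys $A=1+\tilde K(1/A)$ with a nonnegative kernel $\tilde K$. For two positive solutions, let $t=\sup\max(A/A',A'/A)$. Then $A-1\le t(A'-1)$, and likewise with $A$ and $A'$ exchanged. Hence $t\le t-(t-1)/\sup\max(A,A')$, so $t=1$.

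It remains to prove symmetry breaking. By compactness, $\mathcal N$ has a limit point at $m=0$ with $B\ge0$ and $\lambda\le1$. It suffices to show that no Wigner solution has $\lambda\le1$ when $G_0$ is large.

Suppose one does, so that $K_s\le u$ as forms. Below, $c$ and $c'$ denote positive constants independent of $G_0$ and $L$. Testing with $\rho$ restricted to a unit cube shows that the integral of $\rho$ over that cube is at most $c/G_0$. The integral of $|w|$ over the cube is then at most $cG_0^{-1/2}$.

Next test with $\chi|w|$, where $\chi=(1-|p|/L)_+$ and $L$ is large:

$$
\int\chi^2\ge\int\chi^2|w|\,K_s|w|-\frac12\iint K_s(p-q)\,|w(p)|\,|w(q)|\,[\chi(p)-\chi(q)]^2 .
$$

The gap equation gives $K_s|w|\ge2(|z|-|p|)$. Using also $|\chi(p)-\chi(q)|\le|p-q|/L$ and summing over cubes, we obtain

$$
c'L^4\le\int\chi^2\le c\,L^5G_0^{-1/2}+c\,L^2 .
$$

This is false if we first take $L$ large and then $G_0$ large. ∎

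For model F at strong coupling, the connection between the Wigner and negative Nambu solutions seen in Ref. [2] thus holds with no numerical input.

In model L at $T=0$, Theorems 1 and 2 hold without further assumptions. The sign change and the instability of the branch computed in Ref. [5] are instances of Theorem 2. By Theorem 3(b), the component of that branch cannot simply stop at the degenerate solution where $\partial B/\partial m$ diverges.

Theorem 4(b) also has a direct meaning at $T=0$. The linearized iteration for the chiral Wigner solution is $\delta V\mapsto-K_v\rho\,\delta V$. The hypothesis $\|F_v\|<1$ says precisely that this iteration is linearly stable. In the broken phase, any Wigner solution with this property has a larger action than $z_0$.

We do not exclude the first two alternatives of Theorem 3(b) for model L at $T=0$. Indeed, for this interaction with a perturbative tail added, Ref. [4] finds a second Wigner solution at intermediate coupling and no Wigner solution at strong coupling.

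### B. Finite temperature

The Landau-gauge vector kernel has no definite sign, so Eq. (14) is unavailable. At finite temperature its negative contribution can nevertheless be bounded.

**Corollary 2.** *In model L with the parameters of Ref. [5] and $T\ge115$ MeV, every solution in $\mathcal C$ has $C(\vec p^{\,2},\omega_n^2)\,|\omega_n|>\pi T/2$. Hence Theorem 3(c) applies.*

*Proof.* Use units with $\sigma=1$. Then $D=5.832$, and $\tau=2\pi T$ satisfies $\tau^2\ge3.25$. Let $\langle\cdot\rangle$ be the average over $\vec k$ with weight $\pi^{-3/2}e^{-\vec k^2}$. The fourth component of the iteration is

$$
V_{4,+}(\vec p,\omega_n)=\omega_n+\frac{D\tau}{3\sqrt\pi}\sum_{n'}e^{-l^2\tau^2}\Big\langle(\vec k^2+3l^2\tau^2)w_4+2l\tau\,\vec k\cdot\vec w\Big\rangle,\tag{15}
$$

where $l=n-n'$ and $w$ is evaluated at $(\vec p-\vec k,\omega_{n'})$.

Assume that $V_4\ge c=\tau/4$ at positive frequencies. There $w_4\ge c|w|^2$, so $w$ lies in a ball of radius $1/(2c)$ centred at $w_4=1/(2c)$ on the fourth axis. For real $\alpha$, $\beta\ge0$ and any $\alpha_1>0$, it follows that

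$$
\alpha w_4-\beta|\vec w|\ge-\frac{\sqrt{\alpha^2+\beta^2}-\alpha}{2c}\ge-\frac1c\Big[\frac{\beta^2}{4\alpha_1}+(\alpha_1-\alpha)_+\Big].\tag{16}
$$

Let $n\ge0$ and $\eta=e^{-\tau^2}$. We bound the negative contributions to the sum in Eq. (15), in units of $1/c$.

* A term with $n'\ge0$ and $l\ne0$ contributes at most $e^{-l^2\tau^2}\langle\vec k^2\rangle/3=e^{-l^2\tau^2}/2$. This follows from Eq. (16) with $\alpha_1=\alpha$. The term with $l=0$ is nonnegative.

* A term with $n'<0$ and $l\ge2$ contributes at most $3(\frac32+l^2\tau^2)e^{-l^2\tau^2}$, by Eq. (4) and $|w|\le1/c$.

* Only $n=0$, $n'=-1$ remains. We combine it with $n'=0$, using that $w_4$ is odd and $\vec w$ is even in the frequency. Then $\alpha=(1-\eta)\vec k^2-3\tau^2\eta$ and $\beta=2\tau\eta|\vec k|$. Take $\alpha_1=\vec k^2/4$, and bound $e^{-\vec k^2}$ by 1 when averaging $(\alpha_1-\alpha)_+$. The contribution is at most

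$$
4\tau^2\eta^2+\frac{8}{15\sqrt\pi}\,\frac{(3\tau^2\eta)^{5/2}}{(\frac34-\eta)^{3/2}} .
$$

All these bounds decrease with $\tau$ for $\tau^2\ge3.25$. At $\tau^2=3.25$ we have $\eta<0.0388$, and the two displayed terms are below $0.0196$ and $0.0443$. The terms with $|l|\ge2$ total less than $0.0002$.

For $n=0$ the total is therefore below $0.0196+0.0443+0.0194+0.0002<0.084$. For $n\ge1$ it is below $\eta+0.0002<0.04$. Consequently

$$
V_{4,+}\ge\frac\tau2-0.084\,\frac{4D}{3\sqrt\pi}>\frac\tau2-0.37>\frac\tau4+0.08 .
$$

The set $V_4\ge\pi T/2$ is thus a barrier. ∎

This range contains the window $122<T<137$ MeV of Ref. [5] and part of the coexistence region below it. By Theorem 1, the Nambu solution at $m>0$ passes analytically through that window and continues to all higher temperatures. The high-temperature branch with $B>0$, labelled quasi-Wigner in Ref. [5], is this same solution.

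### C. Critical mass near the transition temperature

Call a Wigner solution with $\lambda=1$ at a temperature $T_c>0$ a *critical point*. In the ranges covered by Corollaries 1 and 2, a critical point exists above any temperature at which chiral symmetry is broken.

To see this, note that the barrier gives $\lambda\le4K_0/(\pi T)^2$, while $K_0=O(T)$ at large $T$. The broken temperatures are therefore bounded above. They form a relatively open set, by the nondegeneracy and positivity arguments in Theorem 2(b). At their supremum, compactness provides a limiting solution with $\lambda=1$ and $B\ge0$. Openness forces $B\equiv0$.

At a critical point, normalize $\phi$ by $\int\rho\phi^2=1$ and define

$$
I=\int\rho\phi,\qquad a=\rho\phi^2\hat z,\qquad
\zeta=-(1-F_vR)^{-1}F_va,\qquad Q=\|a\|_2^2+2\langle a,\zeta\rangle.\tag{17}
$$

Here $a$ and $\zeta$ are four-vector functions, and the inverse exists by Eq. (7). For the same reason, the Wigner solution continues smoothly in $T$. Let $\epsilon=\lambda(T)-1$ along it.

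**Theorem 5.** *At every critical point $Q>0$. For $T$ near $T_c$ and small $m>0$, the solutions near the critical point are as follows.*

*For $\epsilon\le0$ there is only the Nambu solution. For $\epsilon>0$ there are exactly three solutions if $m<m_c(T)$, two if $m=m_c(T)$ and one if $m>m_c(T)$, where*

$$
m_c(T)=\frac{2\,\epsilon^{3/2}}{3I\sqrt{3Q}}\,[1+o(1)].\tag{18}
$$

*At $m_c$ the quasi-Wigner and negative Nambu solutions merge in a fold. Both have larger CJT action than the Nambu solution. On the quasi-Wigner branch, $\partial B/\partial m$ at $p=(\vec0,\pi T)$ diverges as $-(m_c-m)^{-1/2}$.*

*Proof.* Let $\rho_c$ be $\rho$ at the critical point. In the rescaled variables, prescribe $b=\int\rho_c\phi B$ and treat $m$ as an unknown.

At the critical point, the vector block of the linearized system is invertible by Eq. (7). The homogeneous scalar block is

$$
\delta B-K_s(\rho_c\delta B)=\delta m,\qquad \int\rho_c\phi\,\delta B=0 .
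$$

Pairing the first equation with $\rho_c\phi$ gives $\delta m=0$. Simplicity of $\lambda$ then gives $\delta B=0$. By the implicit function theorem, all nearby solutions form a smooth family $z(b,T)$, $m(b,T)$. The reflection $P$ shows that $m$ and $B$ are odd in $b$, and that $V$ is even.

At $T=T_c$, pairing the scalar equation with $\rho_c\phi$ gives the exact identity

$$
mI=\int\phi\,(\rho_c-\rho)B.\tag{19}
$$

Hence $m=O(b^3)$ and $B=b\phi+O(b^3)$. Write $V=V_c+b^2\rho_c^{-1/2}\zeta+O(b^4)$. At order $b^2$ the vector equation reads $\zeta=F_v(R\zeta-a)$, in agreement with Eq. (17). Equation (19) then becomes $mI=Qb^3+O(b^5)$.

Since $Ra=-a$, we have $\zeta=F_vR(\zeta+a)$. Therefore

$$
Q=\|\zeta+a\|_2^2-\|\zeta\|_2^2\ge\big(1-\|F_v\|^2\big)\|\zeta+a\|_2^2>0 .
$$

The last inequality is strict because $\zeta+a=0$ would imply $\zeta=a=0$.

For $T\ne T_c$, differentiating Eq. (8) at $b=0$ gives $\partial_bm(0,T)=-\epsilon[1+o(1)]/I$. Altogether,

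$$
I\,m(b,T)=-\epsilon b\,[1+o(1)]+Qb^3\,[1+o(1)],\tag{20}
$$

and $\partial_b^3m>0$ in a fixed neighbourhood of the critical point. Since $m$ is odd in $b$, it is strictly concave for $b<0$ and strictly convex for $b>0$.

For $\epsilon\le0$, $m$ is therefore strictly increasing. For $\epsilon>0$ it has exactly one local maximum, which is nondegenerate and lies at $b_*\simeq-\sqrt{\epsilon/(3Q)}$. This gives the number of solutions and Eq. (18).

The solution with $b>0$ and $m>0$ has $B/b$ uniformly close to $\phi$. It is thus positive on a large ball, and by Eq. (9) it is the Nambu solution. The quasi-Wigner branch is $b_*<b\le0$, and the negative Nambu branch is $b<b_*$. The susceptibility is $\partial_bB/\partial_bm$. Its numerator at $(\vec0,\pi T)$ is positive, and on the quasi-Wigner branch its denominator vanishes as $-(m_c-m)^{1/2}$.

Finally, fact (iii) shows that the spectrum of $F$ at the critical point is bounded away from $-1$. Hence $K\ge-\min(u,u')$ for any two nearby solutions, and Theorem 4(a) applies. ∎

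Mean-field exponents were found for gap equations of this type in Ref. [13]. The inequality $Q>0$ shows that the feedback of $A$ and $C$ can never reverse the sign of the cubic term. The bifurcation is therefore supercritical for every interaction considered here.

If $d\lambda/dT<0$ at $T_c$, Eq. (18) gives $m_c\propto(T_c-T)^{3/2}$. At fixed small $m$, the quasi-Wigner solution is then absent in a window below $T_c$ whose width is proportional to $m^{2/3}$. This accounts for the gap found in Ref. [5], and for the shift of the singular susceptibility to lower temperature as $m$ increases.

## IV. Summary

In the rainbow truncation the scalar kernel dominates the vector kernel. From this we have proved that, at $m>0$ and zero chemical potential, the Nambu solution is unique and every other solution is unstable in the pseudoscalar channel.

When Euclidean poles are excluded, a single continuum joins a Wigner solution to the Nambu solutions. In the broken phase, its unstable part extends only up to a finite critical mass. We have excluded poles in model F at all temperatures and couplings, and in the model of Ref. [5] for $T\ge115$ MeV. Near the chiral transition, Theorem 5 gives the number of solutions, the fold, the critical mass and the ordering of the actions for any admissible interaction.

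Several questions remain open.

* We have not derived the value 43.1 MeV, and we have not excluded poles in model L below 115 MeV.
* That model L is in the broken phase at the parameters of Ref. [5] is a numerical finding of that paper. It is needed only to select the broken-phase case of our statements.
* The ordering of the actions in model L is proved only under the hypotheses of Theorem 4 or near a critical point.
* The condition $d\lambda/dT<0$, used only to convert $\epsilon$ into $T_c-T$, is not proved.
* Real chemical potential makes $z$ complex and is not covered. Neither is the removal of the cutoff for kernels with a perturbative tail.
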